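\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\O{\mathcal O}
\def\V{\mathcal V}
\def\F{\mathcal F}
\def\W{\mathcal W}
\def\T{\mathcal T}
\def\IC{\mathbb C}
\def\IK{\mathbb K}
\def\IZ{\mathbb Z}
\def\IP{\mathbb P}
\def\wt{\widetilde}
\def\ol{\overline}
\def\ox{\otimes}
\def\Nm{\operatorname{Nm}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}

\title{Prym--Brill--Noether loci of covers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h\colon C\to E$ be a general primitive cover of degree $k$ and genus $g$ of an
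elliptic curve, and $\eta$ a point of order $2$ on the Jacobian of $C$. We determine
the dimension of the Prym--Brill--Noether locus $V^r(C,\eta)$, for all $g$, $k$ and
$r$, when $\eta$ is pulled back from $E$ or has nontrivial norm on $E$. The
codimension is the smaller of $r(r+1)/2$ and a linear function of $r$. This function
is $k(r+1)/2$ or $(k+1)r/2$ for a pullback, according to the parity of $k$, and is
$kr$ otherwise. The upper bound for the dimension comes from degenerating to a cycle
of curves whose nodes are smoothed at independent rates. The lower bound holds for
every primitive cover, and is proved by descending induction on the genus.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq2$, and $\eta$ a line
bundle of order $2$ on it. Let $f\colon\wt C\to C$ be the associated \'etale double
cover. The line bundles $L$ on $\wt C$ with $\Nm_fL\cong\omega_C$ form a variety $P$
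of dimension $g-1$. By Mumford \cite{Mu}, it has two components, distinguished by the
parity of $h^0(L)$. For $r\geq1$, the \emph{Prym--Brill--Noether locus} is
$$
V^r=V^r(C,\eta):=\{L\in P\,|\,h^0(L)\geq r+1,\ h^0(L)\equiv r+1\bmod 2\}.
$$
Bertram \cite{Be} proved that $V^r$ is nonempty, of codimension at most $r(r+1)/2$,
whenever this number is at most $g-1$. Welters \cite{We} proved that for a general
pair $(C,\eta)$ the codimension is never smaller.

It is natural to ask what happens when $C$ is general among the curves carrying a map
of given degree to a curve of low genus. For ordinary Brill--Noether loci and maps to
$\IP^1$, the answer is due to Pflueger \cite{Pf} and to Jensen and Ranganathan
\cite{JR}. Larson \cite{La} explained it in terms of direct images of line bundles.
For Prym varieties the question was taken up in \cite{LU} and \cite{CLRW}.

Recently Jensen \cite{Je} considered \emph{$k$-elliptic} curves. These are the curves
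with a map $h\colon C\to E$ of degree $k\geq2$ to an elliptic curve which is
\emph{primitive}, that is, factors through no nontrivial isogeny. He found a nonempty
open subset of the locus of such pairs $(C,\eta)$ over which $V^r$ has codimension
$r(r+1)/2$ if $r\leq k$, and codimension at least $k(r+1)/2$ if $r>k$. For $k=2$ the
latter bound is attained; see \cite{Je}, Section~1.2, and \cite{Au}. For $r>k\geq3$
the dimension was left open. So was the question of whether the locus is irreducible,
and thus of how much of it the bound applies to.

In the present article we compute the dimension. It depends on the position of $\eta$
with respect to $h$. We say that $\eta$ is of \emph{type A} if $\eta=h^*\epsilon$ for
a line bundle $\epsilon$ of order $2$ on $E$. We say that it is of \emph{type B} if it
is not of type A and $\Nm_h\eta$ is nontrivial. Put
\begin{equation}\label{c}
c:=\begin{cases}
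k(r+1)/2&\text{in type A, $k$ even,}\\
(k+1)r/2&\text{in type A, $k$ odd,}\\
kr&\text{in type B.}
\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, says that for a general primitive $h$ and every
$\eta$ of type A or B,
$$
\dim V^r=g-1-\min\Big\{\frac{r(r+1)}2,\,c\Big\},
$$
the locus being empty precisely when this number is negative. There is no restriction
on $g$, $k$ or $r$. Thus Jensen's bound is the true value in type A for even $k$. It
must be raised by $(r-k)/2$ in type A for odd $k$, and is off by a factor tending to
$2$ in type B. Comparing the two types for $r=k+1$, we also see that the $k$-elliptic
locus in the moduli space of pairs $(C,\eta)$ is reducible once $g-1\geq(k+1)^2/2$.

Types A and B account for at least three quarters of the points of order $2$ on the
Jacobian of $C$. The remaining ones, which have trivial norm and are not pullbacks,
are not covered by our theorem.

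The proof goes as follows. The direct image of $L\in P$ is a self-dual vector bundle
on a curve of genus one. In Section~\ref{SD} we reduce the upper bound to the
nonexistence of certain endomorphisms of this bundle; see
Proposition~\ref{criterion}. In Section~\ref{Cy} we degenerate $\wt C$ to a cycle of
curves of genus one or two. In Section~\ref{Li} we follow the norm of an endomorphism
around the cycle. Nilpotent endomorphisms are excluded by looking at a point where the
norm is largest. To exclude the others we use a nonregular smoothing, in which the
thicknesses of the nodes are linearly independent over $\mathbb Q$. The lower bound is
proved in Section~\ref{Ex}.

Studying the kernel of a Petri map along a chain of curves is an idea of Eisenbud and
Harris \cite{EH}, carried over to Prym varieties by Welters \cite{We}. Its use for
endomorphisms of direct images, on chains of elliptic curves with torsion, is due to
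Larson \cite{La}. Our cycles of type A are algebraic counterparts of the loops of
loops of \cite{Je}, and we take limits at all points of a skeleton, as do Amini and
Baker \cite{AB}.

\section{Self-dual bundles}\label{SD}

In this section the ground field is algebraically closed of characteristic zero. Let
$h\colon C\to E$ be primitive of degree $k$, and $\eta$ of type A or B. Let $\iota$ be
the involution of $\wt C$ over $C$. We define a map $\pi\colon\wt C\to X$ of degree
$N$ to a curve of genus one, commuting with $\iota$.
\begin{description}
\item (A) If $\eta=h^*\epsilon$, let $X\to E$ be the double cover given by $\epsilon$,
and $\iota$ its involution. Then $\wt C=C\times_EX$. We let $\pi$ be the projection,
so $N=k$.
\item (B) In type B, let $X:=E$, with $\iota$ acting trivially, and $\pi:=hf$. So
$N=2k$.
\end{description}
Fix a nonzero regular differential $\theta$ on $E$, and use the same letter for its
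pullbacks.

\begin{defn}
A \emph{self-dual bundle} is a vector bundle $\V$ on $X$ with a perfect pairing
$b\colon\V\ox\iota^*\V\to\O_X$ such that $b(\tau,\sigma)=\iota^*b(\sigma,\tau)$ for all
rational sections $\sigma,\tau$. An endomorphism $\phi$ is \emph{skew} if
$b(\phi\sigma,\tau)+b(\sigma,\phi\tau)=0$.
\end{defn}

The skew endomorphisms form a vector bundle $\ad\V$ on $E$. The first-order
deformations of $(\V,b)$ are given by $H^1(\ad\V)$, which is dual to $H^0(\ad\V)$ under
the trace form. The direct image of $\V$ on $E$ is an orthogonal bundle, so the parity
of $h^0(\V)$ is constant in families, by \cite{Mu}.

Let $L\in P$. Then $L\ox\iota^*L\cong\omega_{\wt C}$, in such a way that
$\sigma\,\iota^*\sigma$ is an invariant differential for each rational section
$\sigma$. By duality, $\V:=\pi_*L$ is self-dual for
$$
b(\sigma,\tau):=\Tr_\pi(\sigma\,\iota^*\tau/\theta).
$$
In type B we have $\det\V\cong\Nm_h\eta$, because $\det f_*L\cong\omega_C\ox\eta$ and
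$(\det h_*\O_C)^{-2}\cong\Nm_h\omega_C$.

Each rational function $u$ on $\wt C$ acts on the generic fiber of $\V$.

\begin{defn}
An element $\phi\in H^0(\ad\V)$ is \emph{off-diagonal} if $\tr(\phi u)=0$ for every
rational function $u$ on $\wt C$.
\end{defn}

The tangent space $T_LP$ is the anti-invariant part of $H^1(\O_{\wt C})$, and its map to
$H^1(\ad\V)$ is induced by multiplication. If $\phi$ annihilates the image of this map,
then $\phi$ is off-diagonal. Indeed, Serre duality gives $\tr(\phi u)=0$ for
anti-invariant $u$. Let $u$ be invariant. In type A, it is the product of an
anti-invariant function and a function on $X$. In type B, it is self-adjoint, while
$\phi$ is skew. Either way $\tr(\phi u)=0$.

The characteristic polynomial of $\phi\in H^0(\ad\V)$ has constant coefficients. So
$\V$ is the direct sum of the generalized eigenbundles of $\phi$. Consider the
following condition.
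\begin{description}
\item $(*)$ For no $L\in P$ is there a nonzero off-diagonal $\phi$ whose generalized
eigenbundles for the nonzero eigenvalues are all trivial vector bundles.
\end{description}
In particular, $(*)$ excludes nonzero nilpotent off-diagonal endomorphisms.

\begin{prop}\label{criterion}
If $(*)$ holds, then every component of $V^r$ has codimension at least
$\min\{r(r+1)/2,c\}$ in $P$.
\end{prop}

\begin{proof}
Let $Z$ be a component, with its reduced structure, and $L$ a general point of $Z$.
Since $X$ has genus one, the Harder--Narasimhan filtration of $\V$ splits. Let $\F$ be
its piece with positive slopes, of rank $a$ and degree $d$. Then $\F$ is isotropic, and
$\W:=\F^\perp/\F$ is self-dual and semistable of degree $0$. Put $m:=h^0(\W)$. As
$H^1(\F)=0$, all the sections of $\W$ lift to $\F^\perp$, and $s:=h^0(L)=d+m$. By
semistability, these sections generate a trivial subbundle of rank $m$ of $\W$.

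Let $\mathfrak n\subseteq\ad\V$ consist of the endomorphisms that kill $\F$ and send
$\F^\perp$ to $\F$. In type A, its pullback to $X$ has graded pieces $\F\ox\W^*$,
$\W\ox\iota^*\F$ and $\F\ox\iota^*\F$. In type B, its graded pieces are $\F\ox\W$ and
$\Lambda^2\F$. Hence
\begin{equation}\label{degn}
\deg\mathfrak n=(N-a)d\ \text{ in type A},\qquad
\deg\mathfrak n=(N-a-1)d\ \text{ in type B}.
\end{equation}
Since $L$ is general in $Z$, the subbundle $\F$ extends along $T_LZ$. The stabilizer of
$\F$ is orthogonal to $\mathfrak n$, so $H^0(\mathfrak n)$ annihilates $T_LZ$. The
sections of $\V$ extend along $T_LZ$ as well. So $T_LZ$ is also annihilated by the skew
endomorphisms
$$
\sigma\wedge\sigma'\colon\tau\longmapsto b(\tau,\sigma')\sigma-b(\tau,\sigma)\sigma',
\qquad\sigma,\sigma'\in H^0(\V).
$$
These kill $\F$, and induce on $\W$ a space of endomorphisms of dimension $\binom m2$.
Together with $H^0(\mathfrak n)$, they span a space $H$ of dimension at least
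$\deg\mathfrak n+\binom m2$.

Each $\phi\in H$ acts as zero on $\F$ and on $\V/\F^\perp$. Thus its generalized
eigenbundle for a nonzero eigenvalue is isomorphic to a direct summand of $\W$
contained in a trivial subbundle, and so is trivial. By $(*)$, the space $H$ injects
into the conormal space of $Z$. Therefore
$$
\operatorname{codim}Z\geq\deg\mathfrak n+\binom m2.
$$

In type A, put $k':=k$ and $\rho:=\operatorname{rk}\W$. In type B, put $k':=2k-1$ and
$\rho:=\operatorname{rk}\W-1$. In both cases $m\leq\rho$; in type B this holds because
$\det\W\cong\det\V$ is nontrivial. Also $\rho\equiv k'\bmod2$, and \eqref{degn} reads
$\deg\mathfrak n=(k'+\rho)d/2$. It follows that
$$
\operatorname{codim}Z\geq\frac{(k'+m)(s-m)}2+\binom m2=\frac{k'(s-m)+m(s-1)}2.
$$
The right side is an affine function of $m$. Its values at $m=0$, $1$ and $s$ are
$k's/2$, $(k'+1)(s-1)/2$ and $\binom s2$. As $s\geq r+1$, this gives the result, except
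when $k'$ is odd and $m=0$. But then $\rho\geq1$, and so
$\deg\mathfrak n\geq(k'+1)s/2\geq c$.
\end{proof}

\section{Cycles}\label{Cy}

We now work over $\IC$, and put $n:=g-1$. Let $\mathcal H$ be the Hurwitz space of
primitive covers $h\colon C\to E$ of degree $k$ and genus $g$, with $E$ varying. It is
smooth over the moduli space of elliptic curves, and simply branched covers are dense
in each fiber. By Gabai and Kazez \cite{GK}, the space of simply branched primitive
covers of given degree and genus of a fixed elliptic curve is irreducible; see also
\cite{Bu}. So $\mathcal H$ is irreducible, and so is the space $\mathcal H'$ of pairs
$(h,\epsilon)$, with $\epsilon$ of order $2$ on $E$. The pairs $(h,\eta)$ form a finite
\'etale cover $\mathcal R$ of $\mathcal H$. The type of $\eta$ is constant on each
component of $\mathcal R$.

\begin{defn}
An \emph{$N$-link} is a smooth curve $D$ with two points $p,q$ such that $p-q$ has order
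exactly $N$ in $\Pic(D)$, and a function $t$ with divisor $Np-Nq$.
\end{defn}

Let $(D_j,p_j,q_j,t_j)$ be a cyclically ordered collection of $N$-links. Choose local
coordinates $z_j$ at $p_j$ and $z'_j$ at $q_j$ such that $t_j=z_j^N$ and
$t_j=(z'_j)^{-N}$. Glue $q_j$ to $p_{j+1}$, and smooth the nodes by the equations
$$
z'_jz_{j+1}=\lambda_j.
$$
For small nonzero $\lambda_j$, the functions $t_j$ patch to a map of degree $N$ onto a
curve of genus one, which is a smoothing of a cycle of rational curves. We call this
cover a \emph{smoothed cycle}. It is surjective on first homology, hence primitive,
because no $t_j$ is a proper power.

\begin{lem}\label{cycles}
Each component of $\mathcal R$ of type A or B contains a family, with parameters
$\lambda_1,\dots,\lambda_n$, in which $\pi\colon\wt C\to X$ is a smoothed cycle of the
following kind.
\begin{description}
\item {\rm (A)} There are $2n$ links of genus one, $\iota$ takes $D_j$ to $D_{j+n}$, and
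$\lambda_{j+n}=\lambda_j$.
\item {\rm (B)} There are $n$ links of genus two. The involution $\iota$ preserves $D_j$
and $t_j$, and its fixed points on $D_j$ are $p_j$ and $q_j$.
\end{description}
\end{lem}

\begin{proof}
Take the cover $z\mapsto z^k$ of $\IP^1$, cut its first two sheets along the same short
arc in $\IC^*$, and reglue them crosswise. The result is a $k$-link of genus one. Let
$h\colon C\to E$ be a smoothed cycle of $n$ such links $B_1,\dots,B_n$, glued so that
the numberings of the sheets match from $B_j$ to $B_{j+1}$ for $j<n$. Then $C$ has genus
$g$. Each component of $\mathcal R$ has a point over $h$.

The pairs of type A form a single component, isomorphic to $\mathcal H'$. Taking for
$X\to E$ the double cover that unwinds the cycle, we get (A).

Consider a component of type B. View points of order $2$ as cohomology classes modulo
$2$. Let $\gamma$ be a vanishing cycle on $E$; its preimage $\wt\gamma$ is a vanishing
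cycle on $C$. The component surjects onto $\mathcal H'$ by the norm. So it contains a
pair $(h,\eta)$ such that $\epsilon:=\Nm_h\eta$ is nonzero on $\gamma$, or equivalently
$\eta$ is nonzero on $\wt\gamma$. Then $\wt C$ is obtained by smoothing a cycle of double
covers $D_j\to B_j$, branched at the two marked points. Pullback by a ramified double
cover is injective on Picard groups, so $2(p_j-q_j)$ has order $k$ on $D_j$. If $k$ is
even, then $p_j-q_j$ has order $2k$, and we have (B).

Let $k$ be odd. The class $\eta+h^*\epsilon$ vanishes on $\wt\gamma$, and so induces
classes $\eta_j\in H^1(B_j,\IZ/2)$. The order of $p_j-q_j$ is $2k$ unless $t_j$ is a
square on $D_j$, which happens exactly when $\eta_j=0$. If all the $\eta_j$ were zero,
$\eta+h^*\epsilon$ would be a multiple of the class dual to $\wt\gamma$, and $\eta$ would
be a pullback. So some $\eta_j$ is nonzero. We make all of them nonzero by moving in the
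component.

First, the links of genus one with a nonzero class modulo $2$ are parameterized, up to
scaling $t$, by the connected modular curve $Y_1(2k)$. The smoothing parameters also
vary in a connected set. So a nonzero $\eta_j$ can be replaced by any other nonzero
class, without changing $h$ or the other $\eta_i$.

Second, consider a disc in $E$ containing the slits of $B_j$ and $B_{j+1}$. Over it, the
first two sheets form a double cover with four branch points. An arc joining the two
slits lifts to a closed curve $\xi$, which meets once the curve over each slit. So,
modulo $\wt\gamma$, we have $\xi=\xi_j+\xi_{j+1}$, with $\xi_i\in H_1(B_i,\IZ/2)$
nonzero. Exchanging the two ends of the arc is a loop in $\mathcal H$. Its monodromy is
the Dehn twist along $\xi$, and fixes $h^*\epsilon$. Suppose that $\eta_j\neq0$ and
$\eta_{j+1}=0$. By the first move we may assume that $\eta_j(\xi_j)=1$. After the twist
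we still have $\eta_j(\xi_j)=1$, while $\eta_{j+1}$ is dual to $\xi_{j+1}$, hence nonzero.
The other $\eta_i$ do not change. The same applies with $j$ and $j+1$ exchanged, and the
lemma follows.
\end{proof}

\section{Limits of endomorphisms}\label{Li}

Let $\IK$ be the field of Hahn series in $T$ with complex coefficients and real
exponents, with $\log|T|=-1$. It is complete and algebraically closed. Fix positive real
numbers $\delta_1,\dots,\delta_n$, linearly independent over $\mathbb Q$. Setting
$\lambda_j:=T^{\delta_j}$ embeds the ring of convergent power series in the $\lambda_j$
in $\IK$. In this section, $\pi\colon\wt C\to X$ is the cover over $\IK$ thus obtained
from one of the families of Lemma~\ref{cycles}. We will show that it satisfies $(*)$. We
refer to \cite{BPR} for skeleta and the slope formula.

The skeleton $\Gamma$ of $\wt C$ is a circle, and is the full preimage of the skeleton of
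$X$. The involution $\iota$ acts on $\Gamma$ as a half-turn in type A, and trivially in
type B. In both cases $\Gamma/\iota$ is a circle with edges of lengths
$\delta_1,\dots,\delta_n$. Each $x\in\Gamma$ has a residue curve $D$, on which $\pi$
reduces to a function $t$ with divisor $Np-Nq$. If $x$ is a vertex, $D$ is a link.
Otherwise $D=\IP^1$. Let $g_x$ be the genus of $D$.

Orient $\Gamma$ so that we arrive at $x$ through $p$ and leave through $q$. A piecewise
affine function on $\Gamma$ has an \emph{incoming} and an \emph{outgoing} slope at $x$.
The latter minus the former is its \emph{jump}. Let $u$ be a rational function on $\wt C$,
with normalized reduction $\ol u$ on $D$. By the slope formula, the two slopes of
$\log|u|$ are $\ord_p\ol u$ and $-\ord_q\ol u$. Its jump is the degree of the part of
$\operatorname{div}(u)$ that retracts to $x$.

Fix $L\in P$. Since $\deg L=2n=\sum g_x$, there is a piecewise affine metric on $L$ along
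$\Gamma$, unique up to a constant, with the following property: for each nonzero rational
section $\sigma$, the jump of $\log|\sigma|$ at $x$ is the degree of the part of
$\operatorname{div}(\sigma)$ retracting to $x$, minus $g_x$. All the slopes of all the
$\log|\sigma|$ lie in a single coset $\kappa+\IZ$ of $\mathbb R$. We choose the constant so
that
\begin{equation}\label{metric}
|\sigma|_x\,|\tau|_{\iota x}=|\sigma\,\iota^*\tau/\theta|_x.
\end{equation}
This is possible because $2g_x$ zeros of $\theta$ retract to $x$, so that the logarithms
of the two sides have the same jumps.

We view $|\cdot|_x$ as a norm on the generic fiber of $\V=\pi_*L$. By \eqref{metric}, and
since $|N|=1$, the norms at $x$ and $\iota x$ are dual under $b$. In type B, invariant
functions on $D$ have even order at $p$ and $q$. So \eqref{metric}, with $\tau=\sigma$,
shows that we may take $\kappa=0$.

Fix $x\in\Gamma$ and a rational section $\sigma_0$ of norm $1$ at $x$. For $|\sigma|_x\leq1$,
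let $\ol\sigma\in\IC(D)$ be the reduction of $\sigma/\sigma_0$. If $\ol\sigma=e\neq0$, the
incoming and outgoing slopes of $\log|\sigma|$ are
$$
\alpha(e):=\alpha_0+\ord_pe\quad\text{and}\quad\beta(e):=\beta_0-\ord_qe,
$$
where $\alpha_0,\beta_0$ are those of $\log|\sigma_0|$. Let $\Lambda$ be the module of
sections of $L$ of norm at most $1$ over the affinoid retracting to $x$. Its reduction is
$R:=H^0(D-\{p,q\},\O(A))$, where $A$ is the specialization of
$\operatorname{div}(\sigma_0)$ to $D-\{p,q\}$. It is free of rank $N$ over
$\IC[t,t^{-1}]$. For $i,j\in\kappa+\IZ$, the elements of $R$ with $\alpha\geq i$ and
$\beta\leq j$ are the global sections of
$$
M(i,j):=\O_D\big(A+(\alpha_0-i)p+(j-\beta_0)q\big).
$$
By the choice of the metric, $\deg M(i,j)=g_x+j-i$.

For each $i\in\kappa+\IZ$, choose $e_i\in R$ with $\alpha(e_i)=i$ and with
$w(i):=\beta(e_i)$ as small as possible. We take $e_{i+N}=te_i$. If $i<i'$ and
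$w(i)=w(i')$, we could lower $\beta(e_i)$ by subtracting a multiple of $e_{i'}$. So $w$ is
injective. Subtracting leading terms at $p$, we see that the $e_l$ with $l\geq i$ and
$w(l)\leq j$ form a basis of $H^0(M(i,j))$. Hence the $e_i$ form a basis of $R$ over $\IC$,
and $w=w_x$ is a permutation of $\kappa+\IZ$ commuting with translation by $N$. (Up to
indexing, it is what Pflueger calls a transmission permutation.)

Call $i$ \emph{special} if $M(i,i-1)$ is effective. If $i$ is not special, then $w$ maps
$\{l\,|\,l\geq i\}$ into itself, and onto itself by Riemann--Roch. Put $i-1$ and $i$ in the
same \emph{block} when $i$ is special. This partitions $\kappa+\IZ$ into intervals, each
preserved by $w$.

\begin{lem}\label{blocks}
Modulo $N$, the blocks with more than one element are as follows.
\begin{description}
\item {\rm (a)} If $g_x=0$, there are none.
\item {\rm (b)} If $g_x=1$, there is at most one, and it has two elements.
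\item {\rm (c)} If $g_x=2$, there are none, or two of the form $\{i-1,i\}$ and
$\{-i,1-i\}$, or one of the form $\{i-1,i,i+1\}$ with $i\in k\IZ$.
\end{description}
\end{lem}

\begin{proof}
The degree of $M(i,i-1)$ is $g_x-1$, and $p-q$ has order $N$ on a link. This gives (a)
and (b).

In case (c), reducing $\sigma_0\,\iota^*\sigma_0/\theta$ and using \eqref{metric}, we get
$M(0,0)\ox\iota^*M(0,0)\cong\omega_D(p+q)$. By Serre duality, $i$ is special if and only if
$1-i$ is. Let $i$ and $i'$ be special, and let $y$ and $y'$ be the corresponding points of
$D$. The class $y-y'\sim(i'-i)(p-q)$ is invariant, so $y+\iota y'\sim y'+\iota y$. Suppose
that $y\neq y'$. Then either these two divisors are distinct, or $\{y,y'\}=\{p,q\}$. In both
cases $y'+\iota y$ is a canonical divisor. So there are at most two possibilities for $y'$,
and each determines $i'$ modulo $N$. As $N$ is even, the special integers are exactly those
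congruent to $i$ or $1-i$. The two classes are consecutive if and only if one of them is
a multiple of $k$.
\end{proof}

Lift $e_i$ to a rational section $\tau_i$ of $L$, for $i$ in a set of representatives
modulo $N$. On both sides of $x$, the slopes of the $\log|\tau_i|$ are distinct modulo $N$.
So at each point near $x$ their normalized reductions are linearly independent over
$\IC(t)$, and they form an orthogonal basis of the generic fiber of $\V$. Let $\phi$ be a
nonzero endomorphism of $\V$. Near $x$, its operator norm is
\begin{equation}\label{norm}
\|\phi\|=\max_i\frac{|\phi\tau_i|}{|\tau_i|}.
\end{equation}
In particular, $\log\|\phi\|$ is continuous and piecewise affine on $\Gamma$.

Suppose that $\|\phi\|$ has a local maximum at $x$, equal to $1$. Then $\phi$ preserves
$\Lambda$, and reduces to a nonzero endomorphism $\ol\phi$ of $R$. By \eqref{norm}, we have
$\alpha(\ol\phi e_i)\geq i$ and $\beta(\ol\phi e_i)\leq w(i)$ whenever $\ol\phi e_i\neq0$.
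Therefore
\begin{equation}\label{triangular}
\ol\phi e_i\in\operatorname{span}_\IC\{e_j\,|\,j\geq i,\ j\text{ in the block of }i\}.
\end{equation}

\begin{prop}\label{constant}
Let $\phi$ be nonzero and off-diagonal. After scaling $\phi$, we have $\|\phi\|_x=1$ for every
$x\in\Gamma$, and $\phi$ has an eigenvalue of absolute value $1$.
\end{prop}

\begin{proof}
Scale $\phi$ so that the maximum of $\|\phi\|$ is $1$, attained at $x$. Then
$\tr(\ol\phi u)=0$ for every $u\in\IC(D)$. We claim that $\ol\phi$ is not nilpotent. If it is,
then it is strictly triangular in \eqref{triangular}, and we apply Lemma~\ref{blocks}.

If $g_x=0$, then $\ol\phi=0$, which is false. If $g_x=1$, then $\ol\phi e_{i-1}=ve_i$ for some
$i$ and some $v\in\IC^*$, and $\ol\phi$ has rank one over $\IC(t)$. For $u:=e_{i-1}/e_i$ we get
$\tr(\ol\phi u)=v$, a contradiction.

If $g_x=2$, the image of $\ol\phi$ lies in the span over $\IC(t)$ of two elements $e_i,e_j$ with
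$i-j$ odd. Now $\ol\phi$ is skew for the reduction of $b$, which is
$(e,e')\mapsto\Tr(u_0\,e\,\iota^*e')$ for some nonzero $u_0\in\IC(D)$. So
$\ol\phi=v\,e_i\wedge e_j$ with $v\in\IC(t)^*$, and
$$
0=\tr(\ol\phi u)=v\Tr\big(u\,u_0\,(e_i\,\iota^*e_j-e_j\,\iota^*e_i)\big)
\quad\text{for every }u\in\IC(D).
$$
Hence $e_i/e_j$ is invariant. This is impossible, since its order at $p$ is odd.

The claim gives an eigenvalue of $\phi$ of absolute value $1$. Then $\|\phi\|\geq1$ at every
point of $\Gamma$.
\end{proof}

The independence of the $\delta_j$ is used in the next proof.

\begin{prop}\label{star}
The cover $\wt C\to X$ over $\IK$ satisfies $(*)$.
\end{prop}

\begin{proof}
Suppose that $\phi$ violates $(*)$, and scale it as in Proposition~\ref{constant}. Let
$\zeta\in\IC^*$ be the residue of one of its eigenvalues. Let $\T$ (resp.~$\T'$) be the sum of
the generalized eigenbundles whose eigenvalues have residue $\zeta$ (resp.~$-\zeta$). Both are
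trivial bundles. As $\phi$ is skew, both are isotropic, and $b$ pairs them perfectly. Let $\mu>0$
be their rank. The projection $\Pi$ onto $\T$ is a polynomial in $\phi$ with coefficients in the
valuation ring. So it has norm $1$ at every point of $\Gamma$, and likewise for $\T'$.

Since $\|\phi\|$ is constant, \eqref{triangular} holds at every $x$. Let $S_x$ (resp.~$S'_x$) be the
set of $i$ for which the diagonal entry of $\ol\phi$ at $e_i$ is $\zeta$ (resp.~$-\zeta$). The two
sets are disjoint, and each consists of $\mu$ classes modulo $N$. The elements $\ol\Pi e_i$ with
$i\in S_x$ form a basis of $\ol\Pi R$, and have $\alpha=i$ and $\beta=w_x(i)$. They lift to rational
sections of $\T$. Thus $S_x$ is the set of incoming slopes at $x$ of the rational sections of $\T$,
and $w_x(S_x)$ is the set of outgoing slopes. It follows that
\begin{equation}\label{transport}
S_y=S_x\text{ for $y$ just before $x$},\qquad S_y=w_x(S_x)\text{ for $y$ just after $x$}.
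\end{equation}

Let $\sigma_1,\dots,\sigma_\mu$ be a basis of $H^0(\T)$, and put
$\Delta(x):=\log|\sigma_1\wedge\cdots\wedge\sigma_\mu|_x$, the norm being that induced on $\det\T$.
This section of $\det\T$ vanishes nowhere. So, once normalized, it generates $\det(\Pi\Lambda)$. Its
reduction is then a unit of $\IC[t,t^{-1}]$ times the exterior product of the $\ol\Pi e_i$, for $i$ in
$S_x$ modulo $N$. Hence the jump of $\Delta$ at $x$ is
$$
J_x=\sum_{i\in S_x\bmod N}\big(w_x(i)-i\big).
$$
In particular, $\Delta$ is affine on the edges. Its slopes lie in $\mu\kappa+\IZ$. Define $\Delta'$ and
$J'_x$ in the same way from $\T'$.

The norm on $\T$ at $x$ is dual to that on $\T'$ at $\iota x$, because the projections have norm $1$.
Also, $b$ takes constant values on global sections. So $\Delta(x)+\Delta'(\iota x)$ is constant.
Consequently $\Delta-\Delta'$ is invariant, and descends to a function on the circle $\Gamma/\iota$, with
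an integer slope $l_j$ on the $j$th edge. Going once around, we get $\sum l_j\delta_j=0$. So all the $l_j$
vanish, and
\begin{equation}\label{jumps}
J_x=J'_x\quad\text{for every }x\in\Gamma.
\end{equation}

Now let $\sigma\in H^0(\T)$ be nonzero, and let $y$ be a point where $|\sigma|$ is largest. The incoming
slope $i$ and the outgoing slope $j$ of $\log|\sigma|$ at $y$ satisfy
\begin{equation}\label{peak}
i\in S_y,\qquad j\in w_y(S_y),\qquad i\geq0\geq j\geq w_y(i).
\end{equation}

Assume we are in type A. If $w_x$ exchanges $l-1$ and $l$, then $J_x$ is $1$ if only $l-1$ lies in $S_x$,
is $-1$ if only $l$ does, and is $0$ otherwise. Since $S_x$ and $S'_x$ are disjoint, \eqref{jumps} forces
$J_x=J'_x=0$. So each $w_x$ preserves $S_x$ and $S'_x$. By \eqref{transport}, these are two sets $S$ and
$S'$ independent of $x$. In \eqref{peak} we have $i,j\in S$ and $j\geq i-1$. Thus either $0\leq i<1$ or
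$j=0$. In both cases $S$ contains the unique element of $(\kappa+\IZ)\cap[0,1)$. By the same argument, so
does $S'$. This is a contradiction.

Assume we are in type B. If two elements of $\IC(D)$ have opposite values of $\alpha$ (resp.~$\beta$), their
pairing is a function of $t$ with a nonzero value at $0$ (resp.~$\infty$). Since $\T$ is isotropic, $S_y$ is
disjoint from $-S_y$, and $0\notin w_y(S_y)$. So $i\geq1$ and $w_y(i)\leq-1$ in \eqref{peak}. By
Lemma~\ref{blocks}, the only block with more than one element is $\{-1,0,1\}$ modulo $N$, and $i=1$ and
$w_y(1)=-1$. This block meets $S_y$ only in $1$, whence $J_y=-2$. On the other hand, it meets $S'_y$ in a
subset of $\{-1,0\}$, which $w_y$ maps into $\{0,1\}$. So $J'_y\geq0$, contradicting \eqref{jumps}.
\end{proof}

\begin{thm}\label{upper}
For a general pair $(h,\eta)$ in any component of $\mathcal R$ of type A or B, every component of $V^r$ has
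codimension at least $\min\{r(r+1)/2,c\}$ in $P$.
\end{thm}

\begin{proof}
By Lemma~\ref{cycles}, the component has a $\IK$-point of the kind studied in this section. The statement holds
at that point, by Propositions~\ref{criterion} and~\ref{star}. Since the loci $V^r$ form a proper family, it holds
on a dense open subset.
\end{proof}

\section{Existence}\label{Ex}

We return to the complex numbers, and keep the notation of Section~\ref{SD}. Fix $E$, $k$, $r$ and the type; in
type A, fix $\epsilon$ as well. Thus $X$, $N$ and $c$ are fixed. Only the cover $h$, its genus $g$ and the bundle
$\eta$ vary. Put
$$
a:=\begin{cases}\lfloor k/2\rfloor&\text{in type A,}\\ k-1&\text{in type B,}\end{cases}
\qquad
d_0:=\begin{cases}r+1&\text{if }2a=N,\\ r&\text{if }2a<N.\end{cases}
$$
For these $a$ and $d=d_0$, the number in \eqref{degn} is $c$.

Let $\mathcal B$ be the stack of self-dual bundles of rank $N$ on $X$ with $h^0\equiv r+1\bmod2$ and, in type B, with
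nontrivial determinant. It is smooth, of dimension $-\chi(\ad\V)=0$. For $d>0$, let
$\mathcal Z_d\subseteq\mathcal B$ be the closure of the locus of bundles having an isotropic subbundle of rank $a$ and
degree $d$.

\begin{lem}\label{strata}
The substack $\mathcal Z_{d_0}$ has pure codimension $c$, and $h^0\geq r+1$ on it. There is an integer $s_0$ such that
$\mathcal Z_{d_0}$ contains every $\V\in\mathcal B$ with $h^0(\V)\geq s_0$.
\end{lem}

\begin{proof}
Consider the stack of pairs $(\V,\F)$, with $\F$ an isotropic subbundle of rank $a$ and degree $d>0$. Let
$\mathfrak p\subseteq\ad\V$ be the stabilizer of $\F$. The stack is smooth of dimension
$-\chi(\mathfrak p)=-\deg\mathfrak n$. Since $\mathfrak p$ surjects onto the endomorphisms of $\F$, the map
$(\V,\F)\mapsto\F$ is smooth. So $\F$ is semistable for a general pair.

The bundle $\W=\F^\perp/\F$ is always semistable of degree $0$. Indeed, in type A it has rank at most one. In type B it
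has rank two and nontrivial determinant, so it has no isotropic line subbundle. Thus, for a general pair, $\F$ is a piece
of the Harder--Narasimhan filtration, and is determined by $\V$. It follows that $\mathcal Z_d$ has pure codimension
$\deg\mathfrak n$. On it we have $h^0\geq d$, and also $h^0\equiv d\bmod2$ if $2a=N$. The first statement follows, by the
parity condition defining $\mathcal B$.

Next, put $\nu:=1$ if $2a<N$, and $\nu:=2$ if $2a=N$. We claim that $\mathcal Z_d\subseteq\mathcal Z_{d-\nu}$ for $d>\nu$.
Given $(\V,\F)$, choose a point $y\in X$ with local parameter $z$. Choose a basis of the completed stalk $\widehat\V_y$
adapted to $\F\subseteq\F^\perp$, hyperbolic in type B. Let $u$ be a basis vector in $\F$. Let $v$ be a basis vector outside
$\F$, lying in $\F^\perp$ if $2a<N$. In type A, let $\psi$ send $u$ to $v$ and kill the other basis vectors. In type B, let
$\psi:=v\wedge u'$, where $u'$ is the basis vector dual to $u$. In both cases $\psi^2=0$.

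For $\lambda\in\IC$, replace the lattice $\widehat\V_y$ by $(1+\lambda\psi/z)\widehat\V_y$. In type A, also replace the lattice
at $\iota y$ by the dual of the new one. We get a family of self-dual bundles, equal to $\V$ for $\lambda=0$. For
$\lambda\neq0$, the subbundle that agrees generically with $\F$ loses one degree at $y$. If $2a=N$, it loses another at
$\iota y$. This proves the claim.

Finally, by Tsen's theorem, the generic fiber of a self-dual bundle is the sum of a hyperbolic space and a space of
dimension at most $1$ in type A, or at most $2$ in type B. The semistable self-dual bundles of rank at most $N$ form a bounded
family. So, by noetherian induction, they have isotropic subbundles of the corresponding ranks whose degrees are bounded
below by a constant. Now let $\V\in\mathcal B$. Its Harder--Narasimhan piece with positive slopes has degree at least
$h^0(\V)-N$. Applying the above to its piece of slope zero, we find an isotropic subbundle of $\V$ of rank $a$, whose degree
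$d$ is at least $h^0(\V)$ minus a constant. If $h^0(\V)$ is large, then $d\geq d_0$. If $2a=N$, then also
$d\equiv h^0(\V)\equiv d_0\bmod2$. By the claim, $\V\in\mathcal Z_{d_0}$.
\end{proof}

\begin{prop}\label{lower}
If $g-1\geq c$, then $V^r$ is nonempty, of dimension at least $g-1-c$, for every primitive $h$ and every $\eta$ of the given
type.
\end{prop}

\begin{proof}
Suppose first that $g$ is large. By Bertram's theorem \cite{Be}, there is $L\in P$ with $h^0(L)\geq s_0$ and
$h^0(L)\equiv r+1\bmod2$. The component of $P$ containing $L$ maps to the smooth stack $\mathcal B$. By Lemma~\ref{strata}, the
preimage of $\mathcal Z_{d_0}$ is nonempty, has codimension at most $c$, and lies in $V^r$.

Now assume the statement in genus $g+1$, where $g-1\geq c$. We prove it in genus $g$. By semicontinuity, we may assume that $h$
is simply branched. Its monodromy group is then a primitive permutation group containing a transposition, so it is the full
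symmetric group. In type A, the same holds for $\pi$. Let $J^-\subseteq\Pic^0(\wt C)$ be the Prym variety.

Let $Y$ be a component of the curve of pairs $(x,y)\in\wt C\times_X\wt C$ with $f(x)\neq f(y)$. We claim that, for each nonzero
abelian subvariety $G\subseteq J^-$, the image of $x-y$ in the dual $G^\vee$ is not constant on $Y$. Otherwise there is a nonzero
anti-invariant regular differential $u\theta$ on $\wt C$ with $u(x)=u(y)$ on $Y$. In type A, double transitivity shows that $u$
comes from $X$. In type B, it shows that $u^2$ comes from $E$. If $k=2$, the latter makes $\Nm_h\eta$ trivial, which is excluded.
If $k\geq3$, each fiber of $h$ has an unramified point, so $u^2$ has no poles. In type A, the differential $u\theta$ is regular on
$X$. In both types $u$ is constant, and so cannot be anti-invariant. This proves the claim.

There are countably many $G$. So we can choose $(x,y)\in Y$, away from the ramification, such that $x-y$ has infinite order in every
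$G^\vee$. Glue $x$ to $y$ and $\iota x$ to $\iota y$. We get an integral nodal curve $\wt C_0$, with normalization
$\varpi\colon\wt C\to\wt C_0$. It is an \'etale double cover of a one-nodal curve $C_0$, which maps to $E$. Near the node this map is
given by $v^2=z^2$, with $z$ a coordinate on $E$. Deforming the equation to $v^2=z^2-\lambda$ gives smooth covers $C_\lambda\to E$ of
genus $g+1$, and the double cover deforms along. The new monodromy groups over $E$ contain the old ones. So $C_\lambda\to E$ is
primitive. Also, $\eta_\lambda$ has the same norm as $\eta$, and is a pullback if and only if $\eta$ is. Hence
$\dim V^r(C_\lambda,\eta_\lambda)\geq g-c\geq1$.

Take the limit of these loci in the compactified Jacobian of $\wt C_0$; see \cite{AK}. It has an irreducible projective component $Z$
of dimension at least $g-c$. Each $I\in Z$ is a torsion-free sheaf of rank one, with $h^0(I)\geq r+1$. Since the compactified Jacobian
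is separated, the symmetric isomorphisms on the nearby fibers specialize to a symmetric isomorphism
$\iota^*I\cong\mathcal Hom(I,\omega_{\wt C_0})$. The direct images on $X$ form a family of self-dual bundles, so
$h^0(I)\equiv r+1\bmod2$.

Some $I\in Z$ is not invertible. Otherwise, $Z$ contains a complete curve of line bundles on $\wt C_0$, say parameterized by a smooth
curve $Q$. The fibers of $\varpi^*$ are affine, so their pullbacks to $\wt C$ are not all isomorphic. Their differences generate a nonzero
abelian subvariety $G\subseteq J^-$. The fibers of the pullbacks at $x$ and at $y$ form isomorphic line bundles on $Q$. So $x-y$ lies in the
kernel of $G^\vee\to\Pic^0(Q)$, which is finite. This contradicts our choice.

The versal deformation space of the maximal ideal of a node, as a module, is again a node, and the noninvertible locus is its singular
point. So the sheaves in $Z$ that are not invertible at a given node are locally cut out, as a set, by one equation. Thus the noninvertible
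sheaves form a subset of $Z$ of dimension at least $g-1-c$.

By the symmetry, such a sheaf $I$ is invertible at neither node. So $I=\varpi_*L$ for a unique line bundle $L$ on $\wt C$. By duality for
$\varpi$, there is a symmetric isomorphism $L\ox\iota^*L\cong\omega_{\wt C}$, which descends to $\Nm_fL\cong\omega_C$. Since $h^0(L)=h^0(I)$, we
have $L\in V^r(C,\eta)$. Therefore $\dim V^r(C,\eta)\geq g-1-c$.
\end{proof}

\begin{thm}\label{main}
Let $g\geq2$, $k\geq2$ and $r\geq1$. Let $h\colon C\to E$ be a general primitive cover of degree $k$ and genus $g$ of a general complex elliptic
curve. Let $\eta$ be any line bundle of order $2$ on $C$ of type A or B, and let $c$ be as in \eqref{c}. Put
$$
e:=g-1-\min\Big\{\frac{r(r+1)}2,\,c\Big\}.
$$
Then $V^r(C,\eta)$ is empty if $e<0$, and is nonempty of dimension $e$ if $e\geq0$.
\end{thm}

\begin{proof}
Since $\mathcal R$ is finite and \'etale over $\mathcal H$, each pair $(h,\eta)$ is general in its component. So Theorem~\ref{upper} gives the upper
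bound, and the emptiness for $e<0$. The lower bound follows from Bertram's theorem if $r(r+1)/2\leq c$, and from Proposition~\ref{lower} otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
Altman, A., Kleiman, S.,
\newblock Compactifying the Picard scheme.
\newblock {\em Adv. Math.}, \textbf{35}:50--112, (1980).

\bibitem{AB}
Amini, O., Baker, M.,
\newblock Linear series on metrized complexes of algebraic curves.
\newblock {\em Math. Ann.}, \textbf{362}:55--106, (2015).

\bibitem{Au}
Aung, P., Burkholder, E., Dalton, J., Jensen, D., Letamendi, J., Nguyen, B.,
Radicker, A., Rivera Laboy, D.,
\newblock Lifting Prym divisors on a bielliptic loop of loops.
\newblock {\em Preprint}, (2026), (arXiv:2610.18324).

\bibitem{BPR}
Baker, M., Payne, S., Rabinoff, J.,
\newblock On the structure of non-Archimedean analytic curves.
\newblock {\em Contemp. Math.}, \textbf{605}:93--121, (2013).

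\bibitem{Be}
Bertram, A.,
\newblock An existence theorem for Prym special divisors.
\newblock {\em Invent. Math.}, \textbf{90}:669--671, (1987).

\bibitem{Bu}
Bujokas, G.,
\newblock The Hurwitz space of covers of an elliptic curve $E$ and the Severi variety
of curves in $E\times\IP^1$.
\newblock {\em Preprint}, (2014).

\bibitem{CLRW}
Creech, S., Len, Y., Ritter, C., Wu, D.,
\newblock Prym--Brill--Noether loci of special curves.
\newblock {\em Int. Math. Res. Not.}, (2022).

\bibitem{EH}
Eisenbud, D., Harris, J.,
\newblock A simpler proof of the Gieseker--Petri theorem on special divisors.
\newblock {\em Invent. Math.}, \textbf{74}:269--280, (1983).

\bibitem{GK}
Gabai, D., Kazez, W.,
\newblock The classification of maps of surfaces.
\newblock {\em Invent. Math.}, \textbf{90}:219--242, (1987).

\bibitem{Je}
Jensen, D.,
\newblock Prym--Brill--Noether theory for general covers.
\newblock {\em Preprint}, (2026), (arXiv:2607.01173).

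\bibitem{JR}
Jensen, D., Ranganathan, D.,
\newblock Brill--Noether theory for curves of a fixed gonality.
\newblock {\em Forum Math. Pi}, \textbf{9}:e1, (2021).

\bibitem{La}
Larson, H.,
\newblock A refined Brill--Noether theory over Hurwitz spaces.
\newblock {\em Invent. Math.}, \textbf{224}:767--790, (2021).

\bibitem{LU}
Len, Y., Ulirsch, M.,
\newblock Skeletons of Prym varieties and Brill--Noether theory.
\newblock {\em Algebra Number Theory}, \textbf{15}:785--820, (2021).

\bibitem{Mu}
Mumford, D.,
\newblock Theta characteristics of an algebraic curve.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{4}:181--192, (1971).

\bibitem{Pf}
Pflueger, N.,
\newblock Brill--Noether varieties of $k$-gonal curves.
\newblock {\em Adv. Math.}, \textbf{312}:46--63, (2017).

\bibitem{We}
Welters, G.,
\newblock A theorem of Gieseker--Petri type for Prym varieties.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{18}:671--683, (1985).

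\end{thebibliography}

\end{document}
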